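# Unlimited growth of particle fluctuations in disordered chains with quasi-local interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of up to 24 sites have suggested that particle fluctuations in the strongly disordered t-V chain never saturate, with a number entropy $S_N\sim\ln\ln t$. We prove unbounded growth, in the thermodynamic limit and at every disorder strength, once an arbitrarily weak random number-conserving interaction with subexponential tails is added. For tails $e^{-\ell^\gamma}$ with $0<\gamma<1$, the time-averaged number variance grows at least as $(\ln t)^{1/\gamma-1}$. If the chain also has heavy-tailed weak links, we obtain matching upper and lower bounds: $S_N$ is of order $\ln\ln t$ and the entanglement entropy $S$ is of order $(\ln t)^{1/\gamma}$. The relation $S_N\sim\ln S$ therefore holds in a static interacting chain. The strictly nearest-neighbor model is not covered.

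*Keywords:* many-body localization, number entropy, random matrices

## 1. Introduction

In a many-body localized (MBL) chain, only a bounded number of particles should cross a given bond after a quench. Kiefer-Emmanouilidis, Unanyan, Fleischhauer and Sirker [1,2] found instead that $S_N\sim\ln\ln t$ and $\Delta N\sim(\ln t)^\nu$ describe their data for the disordered t-V chain, and argued that this growth is unlimited. They derived bounds relating the second Rényi number and entanglement entropies for free particles. For interacting particles their evidence is numerical. Others have interpreted the growth as transient [3,4], and it has been reproduced in a model that is localized by construction [5].

Rigorous work has so far bounded transport from above. Normal heat conduction is excluded at strong disorder [6]. Assuming limited level attraction, MBL has been proved for weak interactions with fast exponential decay [7,8] and for XXZ chains with random fields and bonds [9]. Ref. [9] also proves MBL unconditionally for an Ising chain with heavy-tailed weak links. In the other direction, avalanche arguments predict that subexponential tails destroy MBL [10,11], but these arguments are heuristic. We know of no published proof of unbounded particle fluctuations in an infinite, static, interacting chain with strong potential disorder.

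Here we give such a proof, with explicit rates. Modeling a weak perturbation by a random matrix goes back to Deutsch [12], and the resulting relaxation is understood when the matrix acts on the whole Hilbert space [13,14]. Our matrices act on finite intervals, which are strongly coupled to an arbitrarily long chain with unknown dynamics. The main new step is an estimate that holds uniformly in this environment. It adapts the Schur complement method of random matrix theory [15]. The upper bounds use the standard weak-link argument [16].

Sec. 2 defines the model and collects three tools. Sec. 3 states the growth laws and derives them from a bound on the memory of an interval, which is proved in Sec. 4. Sec. 5 summarizes the results and their limits.

## 2. Model, entropies, and methods

We study spinless fermions on an open chain of $L$ sites,

$$
H=\sum_j w_j\Big[-J(c_j^\dagger c_{j+1}+h.c.)+Vn_jn_{j+1}\Big]+\sum_jD_jn_j+\sum_I a_IR_I ,
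\qquad a_I=\varepsilon(|I|)\min_{\{j,j+1\}\subset I}w_j . \tag{1}
$$

The $D_j\in[-D/2,D/2]$ are i.i.d., and $I$ runs over all intervals of at least two sites. We use the tensor product structure of the equivalent spin chain.

The operator $R_I$ acts on $I$ and conserves its particle number. On the $k$-particle sector, of dimension $d_k$, it is a GOE matrix with off-diagonal variance $1/d_k$, conditioned to have norm at most 3. All these matrices are independent. We assume $0\le\varepsilon\le1$ and

$$
\Lambda_0=1+D+2|J|+2|V|+3\sum_\ell \ell^3\varepsilon(\ell)<\infty .
$$

The *uniform chain* has $w_j=1$. It is the model of Ref. [1] plus the last sum in (1). Random weights $w_j\le1$ appear in Theorem 2. The terms touching an interval of $\ell$ sites have total norm at most $\Lambda_0\ell$. Those crossing bond $j$ have total norm at most $\Lambda_0w_j$.

We write $\mathrm{tr}$ for the trace normalized to $\mathrm{tr}\,1=1$, $\|X\|_2^2=\mathrm{tr}\,X^\dagger X$, $U(t)=e^{-iHt}$, and

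$$
\langle f\rangle_T=\frac1T\int_0^\infty e^{-t/T}f(t)\,dt .
$$

Constants $c,C>0$ may depend on the model parameters, but not on $L$, $T$ or the interval considered.

Let $N_x=\sum_{j\le x}n_j$. Its distribution at time $t$ has variance $\Delta N^2$ and Shannon entropy $S_N$. The von Neumann entanglement entropy across the same cut is $S$. We use two kinds of initial states, both with $S=S_N=0$:

- *Fock states* $|s\rangle$, with $s\in\{0,1\}^L$ uniformly random.
- *Random halves* $|\psi_A\rangle|\psi_B\rangle$, where each factor is Haar random in the half-filled sector of one half of the chain.

As in Ref. [1], each quantity is computed for a single sample and then averaged. An overline denotes the average over Hamiltonians and initial states at the central cut, with $L\to\infty$ taken before $T\to\infty$.

We also need the transferred charge. Draw $s$ uniformly, evolve $|s\rangle$, and measure the configuration $s'$. For fixed $H$, the variable $Q_x=N_x(s')-N_x(s)$ has an entropy $S_Q(x,t)$ and the second moment

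$$
\Gamma_x(t)=\|N_x(t)-N_x\|_2^2 .
$$

Appendix A shows that the number statistics converge as $L\to\infty$, with averages independent of the cut. In this limit $S_N=S_Q$ for random halves, and restricting the Fock states to half filling changes nothing.

**Time reversal.** For every realization,

$$
\tfrac14\Gamma_x(2t)\le 2^{-L}\sum_s\Delta N_s^2(t)\le\Gamma_x(t). \tag{2}
$$

The middle expression is the squared norm of the off-diagonal part of $N_x(t)$ in the Fock basis, which gives the upper bound. Since $H$ is real, the imaginary part of this matrix is $[N_x(t)-N_x(-t)]/2i$. It has zero diagonal and squared norm $\Gamma_x(2t)/4$, which gives the lower bound.

**Entropy.** If the $m$ largest entries of a probability vector sum to $\delta$, then

$$
\text{entropy}\ \ge(1-\delta)\ln m , \tag{3}
$$

because every other entry is at most $1/m$.

**Gaussian estimates.** Before conditioning, a GOE block has norm above 3 with probability at most $2e^{-d_k/4}$ [17]. Write the block as $\sum_\alpha g_\alpha E_\alpha$ with independent standard Gaussians $g_\alpha$. Then, with the unnormalized trace $\mathrm{Tr}$,

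$$
\mathrm{Tr}\,E_\alpha E_\beta=\frac{2\delta_{\alpha\beta}}{d_k},\qquad
\sum_\alpha E_\alpha XE_\alpha=\frac{X^{\mathsf T}+\mathrm{Tr}X}{d_k}. \tag{4}
$$

The conditioning restricts $g$ to a convex set. The Poincaré inequality $\mathrm{Var}f\le\mathbb E|\nabla_gf|^2$ therefore remains valid [18].

## 3. Slow growth of particle fluctuations at strong disorder

**Theorem 1.** *For the uniform chain there is $T_0=T_0(\Lambda_0)$ with the following property. If $T\ge T_0$ and the integer $\ell$ satisfies*

$$
10^9\ln T\le\ell\le T^{1/12},\qquad \varepsilon(\ell)\ge T^{-1/3},
$$

*then*

$$
\langle\overline{\Delta N^2}\rangle_T\ge10^{-11}\frac{\ell}{\ln T}\qquad\text{for Fock states,} \tag{5}
$$

$$
\langle\overline{S_N}\rangle_T\ge\frac14\ln\frac{\ell}{\ln T}-C\qquad\text{for random halves.} \tag{6}
$$

If the tails are subexponential, meaning $\ell^{-1}\ln\varepsilon(\ell)\to0$, we may take $\ell=\lceil r\ln T\rceil$ for any fixed $r\ge10^9$ once $T$ is large. Both quantities then diverge, for all $J$, $V$ and $D$.

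For $\varepsilon(\ell)=\varepsilon_0e^{-\ell^\gamma}$, with $0<\gamma<1$ and any $0<\varepsilon_0\le1$, the choice $\ell=\lfloor(\frac14\ln T)^{1/\gamma}\rfloor$ gives

$$
\langle\overline{\Delta N^2}\rangle_T\ge c(\ln T)^{1/\gamma-1},\qquad
\langle\overline{S_N}\rangle_T\ge\frac{1-\gamma}{4\gamma}\ln\ln T-C ,
$$

for the respective initial states. With weak links we can determine the exact order of both entropies for Fock states.

**Theorem 2.** *Let $\varepsilon(\ell)=\varepsilon_0e^{-\ell^\gamma}$ as above. Let the $w_j$ be i.i.d., independent of the other disorder, with $\mathbb P(w_j\le e^{-y})=y^{-1/\gamma}$ for $y\ge1$. Then, for Fock states and large $T$,*

$$
c\ln\ln T\le\langle\overline{S_N}\rangle_T\le\frac1{2\gamma}\ln\ln T+C,\qquad
c(\ln T)^{1/\gamma}\le\langle\overline S\rangle_T\le C(\ln T)^{1/\gamma}. \tag{7}
$$

The bounds on $S$ hold for all sufficiently large $L$.

Both theorems rest on the fact that an interval cannot remember a label carrying much more than $\ln T$ bits. A *label* on $I$ is a family of real, mutually orthogonal projectors $\Pi_\lambda$ on $I$ that conserve particle number and sum to one. Set

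$$
\kappa=\sum_\lambda(\mathrm{tr}\,\Pi_\lambda)^2 .
$$

Let $\sim$ be a reflexive, symmetric relation under which each value $\lambda$ has at most $m$ partners. The label and the relation may depend on all the disorder except $R_I$.

**Proposition 3.** *Fix all the disorder except $R_I$. If $|I|\le T^{1/12}$, $a_I\ge T^{-1/3}$ and $m\sqrt\kappa\le T^{-4}$, then*

$$
\mathbb E\Big\langle\sum_{\lambda\sim\lambda'}\|\Pi_{\lambda'}U(t)\Pi_\lambda\|_2^2\Big\rangle_T\le CT^{-1/12}, \tag{8}
$$

*where $C$ depends only on $\Lambda_0$.*

The left side is the probability that the values measured at times $0$ and $t$ are related.

### 3.1. Number variance

Set $M=\lceil6\ln T\rceil$ and $b=\lfloor\ell/M\rfloor$, so that $b\ge\ell/(8\ln T)\ge10^8$. In an interval $I$ of $\ell$ sites, mark $M$ consecutive segments of $b$ sites, bounded by cuts $x_0,\dots,x_M$. Let $n^{(k)}$ be the particle number of segment $k$. Its change is $Y_k=Q_{x_k}-Q_{x_{k-1}}$. Under the normalized trace the $n^{(k)}$ are independent binomial variables, and each value has probability at most $b^{-1/2}$.

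Choose $h=\lceil10^{-4}\sqrt b\rceil$ and the label $\lambda_k=\lfloor n^{(k)}/h\rfloor$. Then $\kappa\le(2\cdot10^{-4})^M$. Let $\lambda\sim\lambda'$ mean $\sum_k|\lambda_k-\lambda'_k|\le2M$. This gives

$$
m\le2^M\binom{3M}{M}\le16^M,\qquad m\sqrt\kappa\le e^{-M}\le(2T)^{-4}.
$$

By Proposition 3 with averaging time $2T$, the initial and final values are unrelated with probability at least $1/2$. Since $|Y_k|\ge h(|\lambda_k-\lambda'_k|-1)$, unrelated values imply $\sum_k|Y_k|\ge Mh$. Hence, on this event,

$$
4\sum_{k=0}^MQ_{x_k}^2\ge\sum_{k=1}^MY_k^2\ge Mh^2 .
$$

We average and let $L\to\infty$, which makes all cuts equivalent. This yields $\langle\overline\Gamma\rangle_{2T}\ge h^2/16$. Eq. (2) then gives $\langle\overline{\Delta N^2}\rangle_T\ge h^2/64$, which implies (5).

### 3.2. Number entropy

A large variance could come from a few widely separated values, so (6) needs a separate argument. We keep the segments and use the exact label $\lambda_k=n^{(k)}$, for which $\kappa\le b^{-M/2}$.

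Let $\mu_t$ be the distribution of $Y=(Y_1,\dots,Y_M)$ for fixed $H$, and let $\bar\mu_t$ be its average over $R_I$. We have $\mu_t(y)=\|\mathcal Q_yU(t)\|_2^2$, where the maps $\mathcal Q_yX=\sum_\lambda\Pi_{\lambda+y}X\Pi_\lambda$ are mutually orthogonal projections. Replacing $U$ by another unitary $U'$ therefore changes $\mu_t$ by at most $2\|U-U'\|_2$ in $\ell^1$ norm. This has two consequences:

1. Evolution by the terms disjoint from $I$ does not affect the label. Thus $\|\mu_t-\mu_{t'}\|_1\le2\Lambda_0\ell|t-t'|$.
2. By (4), $\|\delta R_I\|_2\le\sqrt2\,2^{-\ell/2}|\delta g|$. By the Poincaré inequality, each $\mu_t(y)$ has standard deviation at most $3t\,2^{-\ell/2}$.

Take the grid $t_i=iT^{-1/6}\le T^2$. Later times have weight at most $e^{-T}$ in the average. There are at most $(2b+1)^M$ values of $Y$. For $t_i\le t<t_{i+1}$, the error $e_t=\|\mu_t-\bar\mu_{t_i}\|_1$ therefore obeys

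$$
\mathbb E\,e_t\le2\Lambda_0\ell T^{-1/6}+3T^2(2b+1)^M2^{-Mb/2}\le CT^{-1/12}.
$$

Let $m_0=\lfloor b^{M/4}T^{-7}\rfloor$. Let $\mathcal T$ be the union, over the grid, of the $m_0$ most likely values under $\bar\mu_{t_i}$. This set does not depend on $R_I$. Relate $\lambda$ and $\lambda'$ if their difference lies in $\mathcal T\cup(-\mathcal T)\cup\{0\}$. Then $m\le m_0T^3$, so Proposition 3 gives $\mathbb E\langle\mu_t(\mathcal T)\rangle_T\le CT^{-1/12}$.

The $m_0$ most likely values under $\mu_t$ have total weight at most $\mu_t(\mathcal T)+2e_t$. By (3), the entropy $\mathsf H(Y)$ of $\mu_t$ satisfies

$$
\mathbb E\langle\mathsf H(Y)\rangle_T\ge(1-CT^{-1/12})\,M\left(\tfrac14\ln b-2\right). \tag{9}
$$

Subadditivity gives $\mathsf H(Y)\le\sum_{k=0}^MS_Q(x_k,t)$. Letting $L\to\infty$ and using $\ln b\le\ln T\le M$ proves (6). $\square$

The growth is not caused by rare samples. We also have

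$$
\mathsf H(Y)\le\sum_{k=1}^M\min\{\ln(2b+1),\ S_Q(x_{k-1},t)+S_Q(x_k,t)\}.
$$

Let $p$ be the probability that $\sup_tS_Q>\frac1{16}\ln b$ in the infinite chain. The average of the right side is at most $M[\frac18\ln b+2p\ln(2b+1)]$. For subexponential tails we can let $b\to\infty$, and (9) shows that $\sup_tS_Q=\infty$ with probability at least $1/16$. This event is translation invariant, since $|Q_x-Q_{x+1}|\le1$. By ergodicity of the disorder, it has probability one.

### 3.3. The double logarithm in a chain with weak links

**Upper bounds.** For $t\ge e$, let $z$ be the distance from the cut to the first bond on its right with $w\le1/t$. Then $\mathbb Ez\le(\ln t)^{1/\gamma}$. The current through that bond has norm at most $C/t$, so $\Gamma(t)\le C$ there. The centered particle number of the $z$ intermediate sites has $\|\cdot\|_2$ norm $\sqrt z/2$. At the original cut, therefore,

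$$
\sqrt{\Gamma(t)}\le C+\sqrt z .
$$

We combine this with (2), the inequality $S_N\le\frac12\ln[2\pi e(\Delta N^2+\frac1{12})]$ [19], and Jensen's inequality. The result is the upper bound on $S_N$.

A term $\Phi$ acting on $n$ sites generates entanglement at a rate at most $Cn\|\Phi\|$ [20]. Thus $S\le C$ at the weak bond and $S\le C+z\ln2$ at the cut. This proves the upper bound on $S$. Times $t<e$ contribute only a constant.

**Lower bounds.** Set $\ell=\lfloor\frac12(\frac1{12}\ln T)^{1/\gamma}\rfloor$. Call an interval $I$ of $n\in[\ell,2\ell]$ sites an *island* if its inner bonds have $w\ge T^{-1/6}$ and its two outer bonds have $w\le T^{-3}$. This has probability

$$
(3\ln T)^{-2/\gamma}\Big[1-\big(\tfrac16\ln T\big)^{-1/\gamma}\Big]^{n-1}\ge c\,\ell^{-2}. \tag{10}
$$

Distinct islands are disjoint, and $a_I\ge T^{-1/3}$ on each of them for large $T$. For $t\le T^2$, deleting all terms that cross the outer bonds changes the state by at most $2\Lambda_0/T$.

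We first treat the isolated island, fixing everything except $R_I$. Let $U$ be its evolution operator and $\bar U=\mathbb EU$. Choose a real eigenbasis $|\phi\rangle$, with definite particle numbers, of the island Hamiltonian without $a_IR_I$. The law of $R_I$ is invariant under sign changes of these basis vectors, so $\bar U$ is diagonal in this basis. Proposition 3 for the label $|\phi\rangle\langle\phi|$, with $m=1$ and $\kappa=2^{-n}$, gives

$$
\langle\|\bar U\|_2^2\rangle_T\le\mathbb E\Big\langle2^{-n}\sum_\phi|\langle\phi|U|\phi\rangle|^2\Big\rangle_T\le CT^{-1/12}. \tag{11}
$$

Let $|s\rangle$ lie in a sector with $d_k\ge2^nT^{-1/6}$. This excludes a fraction at most $(n+1)T^{-1/6}$ of the Fock states. By (4), $\sum_\alpha E_\alpha|\psi\rangle\langle\psi|E_\alpha\le2/d_k$ for every unit vector $\psi$ in the sector. For any projector $\Pi$ independent of $R_I$, Duhamel's formula and the Poincaré inequality then give

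$$
\mathbb E\|\Pi U|s\rangle\|^2\le\|\bar U|s\rangle\|^2+2t^2\,\mathrm{Tr}\,\Pi/d_k . \tag{12}
$$

By (11) and (12), the evolved state has average weight $o(1)$ in any such projector with $\mathrm{tr}\,\Pi\le T^{-6}$. The projector may depend on $s$ and $t$. In addition, the expectation of any observable of norm one has standard deviation at most $\sigma=3T^2/\sqrt{d_k}$ over $R_I$.

*Number entropy.* Set $M=\lceil6\ln T\rceil$ and $b=\lfloor(n-1)/(M+1)\rfloor$. For an offset $1\le j\le b$, consider the cuts $x_k=j+kb$, $0\le k\le M$, and the joint distribution of the $M$ segment occupations. Its expected $\ell^1$ distance from its $R_I$ average is at most $(b+1)^M\sigma=o(1)$.

Apply (12) to the projector onto the $m_1=\lfloor b^{M/2}T^{-6}\rfloor$ most likely values of the averaged distribution. It follows that the $m_1$ most likely values of the actual distribution have average weight $o(1)$. This remains true when the outer bonds are restored. By (3) and subadditivity, the average of $\sum_kS_N(x_k)$ is at least $(1-o(1))\ln m_1$. Summing over the offsets gives

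$$
\sum_{x\text{ inside }I}\mathbb E\big[\langle S_N(x)\rangle_T\,\big|\,I\text{ is an island}\big]\ge c\,n\ln b . \tag{13}
$$

*Entanglement entropy.* Take a cut at distance $x\in[n/8,n/4]$ from the left end. Expanding in Pauli strings shows that the reduced state of these $x$ sites differs from its $R_I$ average by at most $2^x\sigma=o(1)$ in expected trace norm.

Apply (12) to the projector onto the leading $m_2=\lfloor2^xT^{-6}\rfloor$ eigenvectors of that average. The $m_2$ largest Schmidt weights then sum to $o(1)$ on average, also after the outer bonds are restored. By (3), the conditional average of $S$ is at least $cn$ at each such cut.

Finally, we sum over the disjoint events that the central cut lies at a given position in an island of a given length. With (10), (13) and translation invariance,

$$
\langle\overline{S_N}\rangle_T\ge\sum_{n=\ell}^{2\ell}c\,\ell^{-2}n\ln b\ge c\ln\ln T,\qquad
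\langle\overline S\rangle_T\ge\sum_{n=\ell}^{2\ell}c\,\ell^{-2}n^2\ge c\,\ell .
$$

Here we used $b\ge c(\ln T)^{1/\gamma-1}$. This proves Theorem 2. $\square$

## 4. Bound for the memory of an interval

We now prove Proposition 3. The argument is a nonperturbative form of the golden rule. Probability leaves a small set of label values at a rate at least $a_I^2$ times a local density of states, and this density is rarely small.

### 4.1. Resolvents and the local density of states

Write $\ell=|I|$, $a=a_I$ and $\Lambda=\Lambda_0\ell$. Since $\kappa\ge2^{-\ell}$, the hypothesis implies $2^\ell\ge T^8$.

Let $P_k$ project onto $k$ particles in $I$. Call a sector *large* if $d_k\ge2^\ell T^{-1/6}$. The projector $P_{\rm sm}$ onto the other sectors has

$$
\mathrm{tr}\,P_{\rm sm}\le(\ell+1)T^{-1/6}\le2T^{-1/12}.
$$

We fix $R_I$ in the small sectors and call the remaining part $R$. Removing the norm conditioning from $R$ changes the probability (8) by at most $2(\ell+1)e^{-T^7/4}$, so we may take $R$ to be Gaussian. Then

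$$
H=H_{\rm env}+K,\qquad K=K_0+aR,\qquad \|K_0\|\le\Lambda,\qquad \mathbb E\|K\|_2^2\le6\Lambda^2,
$$

where $H_{\rm env}$ acts outside $I$. By orthogonal invariance of the GOE, we may use a real basis on $I$ that diagonalizes all $\Pi_\lambda$ and $P_k$.

Let $\eta=1/(2T)$ and $G=(H-E-i\eta)^{-1}$. Plancherel's theorem gives

$$
\langle\|Z_1U(t)Z_2\|_2^2\rangle_T=\frac\eta\pi\int\|Z_1GZ_2\|_2^2\,dE . \tag{14}
$$

In particular, $\int\|GZ\|_2^2\,dE=\int\|ZG\|_2^2\,dE=(\pi/\eta)\|Z\|_2^2$ for $Z$ independent of $E$. Define

$$
\mathcal P(Z)=\sum_{k\text{ large}}P_k\otimes\frac{\mathrm{Tr}_I(P_kZ)}{d_k},\qquad
\Omega(E)=\mathcal P(\mathrm{Im}\,G)\ge0 .
$$

The map $\mathcal P$ is an orthogonal projection in operator space. The local density of states $\Omega$ commutes with every $\Pi_\lambda$.

### 4.2. Lower bound for the escape rate

Fix $\lambda$ and put

$$
\Pi=\sum_{\lambda'\sim\lambda}\Pi_{\lambda'},\qquad \Pi'=1-\Pi,\qquad
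u_\lambda=\Pi G\Pi_\lambda,\qquad \nu_\lambda=T^{1/6}\,\mathrm{tr}\,\Pi .
$$

Write $\Pi'H\Pi=W+aB$, with $W=\Pi'K_0\Pi$ and $B=\Pi'R\Pi$. Let $G'$ be the resolvent of $\Pi'H\Pi'$ on the range of $\Pi'$, extended by zero. Set $A=\mathrm{Im}\,G'=\eta G'^\dagger G'$. The block $B$ is independent of $A$ and $W$.

Applying $\Pi'$ to $(H-E-i\eta)G\Pi_\lambda=\Pi_\lambda$ gives $\Pi'G\Pi_\lambda=-G'(W+aB)u_\lambda$. Dropping the positive term $W^\dagger AW$, we obtain

$$
\eta\|G\Pi_\lambda\|_2^2\ge\mathrm{tr}\,u_\lambda^\dagger(W+aB)^\dagger A(W+aB)u_\lambda
\ge a^2\,\mathrm{tr}\,u_\lambda^\dagger\Omega u_\lambda-|\mathrm{tr}\,u_\lambda^\dagger\Delta_\lambda u_\lambda|, \tag{15}
$$

where

$$
\Delta_\lambda=a(W^\dagger AB+B^\dagger AW)+a^2\big[B^\dagger AB-\Pi\mathcal P(A)\big]+a^2\Pi\mathcal P(A-\mathrm{Im}\,G).
$$

We now show that

$$
\int\mathbb E\|\Delta_\lambda\|_2^2\,dE\le C\Lambda^2T^3\nu_\lambda^2 . \tag{16}
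$$

Expand $B=\sum_\alpha g_\alpha B_\alpha$ with $B_\alpha=|j\rangle\langle i|/\sqrt{d_k}$. Here $i$ and $j$ are basis states of the same large sector, in the ranges of $\Pi$ and $\Pi'$ respectively. The projector $\Pi$ covers at most a fraction $\nu_\lambda$ of each large sector. Consequently,

$$
\Theta:=\sum_\alpha B_\alpha B_\alpha^\dagger\le\nu_\lambda,\qquad
\sum_\alpha B_\alpha^\dagger AB_\alpha=\Pi\mathcal P(A),\qquad
\|\Pi\mathcal P(Z)\|_2^2\le\nu_\lambda\|Z\|_2^2 .
$$

We also have $\|W\|_2^2\le\Lambda^2\nu_\lambda$, $\mathbb E\|B\|_2^2\le\nu_\lambda$ and $\int A^2\,dE=(\pi/2\eta)\Pi'$.

*First term.* Averaging over $B$ gives

$$
\mathbb E_B\|W^\dagger AB\|_2^2=\mathrm{tr}\,W^\dagger A\Theta AW\le\nu_\lambda\|AW\|_2^2 .
$$

The integral over $E$ is at most $\pi\Lambda^2\nu_\lambda^2/(2\eta)$.

*Second term.* Wick's rule and the Cauchy–Schwarz inequality give

$$
\mathbb E_B\|B^\dagger AB-\Pi\mathcal P(A)\|_2^2\le2\sum_{\alpha,\beta}\|B_\alpha^\dagger AB_\beta\|_2^2
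=2\,\mathrm{tr}\,A\Theta A\Theta\le2\nu_\lambda^2\|A\|_2^2 .
$$

The integral is at most $\pi\nu_\lambda^2/\eta$.

*Third term.* Its squared norm is at most $\nu_\lambda\|G-G'\|_2^2$. Let $G_d$ be the resolvent of $H_d=\Pi H\Pi+\Pi'H\Pi'$. Then $G-G'=G_d\Pi-G(H-H_d)G_d$, and so

$$
\int\mathbb E\|G-G'\|_2^2\,dE\le\frac{2\pi}\eta\,\mathrm{tr}\,\Pi+\frac{2\pi}{\eta^3}\,\mathbb E\|H-H_d\|_2^2\le C\Lambda^2T^3\nu_\lambda .
$$

This proves (16).

Next we use $|\mathrm{tr}\,u^\dagger\Delta u|\le\eta^{-1}\|u\|_2\|\Delta\|_2$, together with

$$
\sum_\lambda\int\|u_\lambda\|_2^2\,dE\le\frac\pi\eta,\qquad
\sum_\lambda\nu_\lambda^2\le T^{1/3}m^2\kappa .
$$

Summing (15) over $\lambda$, integrating, and applying Cauchy–Schwarz yields

$$
a^2\sum_\lambda\int\mathbb E\,\mathrm{tr}\,u_\lambda^\dagger\Omega u_\lambda\,dE
\le\pi+C\Lambda T^{19/6}m\sqrt\kappa\le C . \tag{17}
$$

### 4.3. States with a small density

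Let $X(E)$ be the spectral projector of $\Omega(E)$ onto $[\omega,\infty)$, with $\omega=T^{-1/4}$, and let $X'=1-X$. By (17),

$$
\frac\eta\pi\sum_\lambda\int\mathbb E\|Xu_\lambda\|_2^2\,dE\le\frac{C\eta}{a^2\omega}\le CT^{-1/12}. \tag{18}
$$

Since $X'$ commutes with the label, the remainder obeys

$$
\eta\sum_\lambda\|X'u_\lambda\|_2^2\le\eta\|X'G\|_2^2
=\mathrm{tr}(P_{\rm sm}\,\mathrm{Im}\,G)+\mathrm{tr}(X'\Omega). \tag{19}
$$

The first term integrates to $\pi\,\mathrm{tr}\,P_{\rm sm}$.

For the second term, let $F(E)$ project onto $|H_{\rm env}-E|\le\beta$, with $\beta=T^{1/6}$, and let $F'=1-F$. From $X'\Omega\le\omega$ and $X'\Omega\le\Omega$ we get

$$
\mathrm{tr}(X'\Omega)\le\omega\,\mathrm{tr}\,F+\eta\|GF'\|_2^2 .
$$

Here $\int\mathrm{tr}\,F\,dE=2\beta$, whatever the size of the environment. With $G_e$ the resolvent of $H_{\rm env}$, we have $G=G_e-GKG_e$ and $\|G_eF'\|\le1/\beta$. Therefore

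$$
\int\mathbb E\,\mathrm{tr}(X'\Omega)\,dE\le2\beta\omega+\frac{4\eta}\beta+\frac{2\pi\,\mathbb E\|K\|_2^2}{\beta^2}\le CT^{-1/12}. \tag{20}
$$

By (14), the left side of (8) equals $(\eta/\pi)\sum_\lambda\int\mathbb E\|u_\lambda\|_2^2\,dE$. Eqs. (18)–(20) complete the proof. $\square$

## 5. Conclusions

No strength of potential disorder keeps particle fluctuations bounded in the model (1) when the tails are subexponential, however small their amplitude. With weak links, the laws $S_N\sim\ln\ln t$ and $S_N\sim\ln S$ proposed in Refs. [1,2] hold up to constant factors. Taking $\gamma$ close to one makes the exponent of $\ln t$ in the entanglement entropy arbitrarily close to one. Table 1 collects the results.

| Tail $\varepsilon(\ell)/\varepsilon_0$ | Bonds | $\Delta N^2$ | $S_N$ |
|---|---|---|---|
| $\ell^{-p}$, $p>4$ | uniform | $\gtrsim T^{1/(4p)}/\ln T$ | $\gtrsim\ln T$ |
| $e^{-\ell^\gamma}$ | uniform | $\gtrsim(\ln T)^{1/\gamma-1}$ | $\gtrsim\ln\ln T$ |
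| $e^{-\ell/\xi}$, $\xi\ge10^{10}$ | uniform | $\gtrsim\xi$ | $\ge\frac14\ln\xi-C$ |
| $e^{-\ell^\gamma}$ | weak links | $\lesssim(\ln T)^{1/\gamma}$ | $\asymp\ln\ln T\asymp\ln S$ |

*Table 1. Time-averaged bounds at large $T$ in the infinite chain. The entropy bounds in the first three rows are for random halves, and all other entries are for Fock states. Rows one and three follow from Theorem 1 with $\ell=\lfloor T^{1/(4p)}\rfloor$ and $\ell=\lfloor\frac\xi4\ln T\rfloor$.*

These results do not decide the claim of Ref. [1] for the bare nearest-neighbor chain. The conditional theorems [7–9] suggest that fluctuations saturate there at sufficiently strong disorder. For exponential tails we prove a large plateau or continued growth, without distinguishing the two. Our bounds apply at very long times and do not explain the small-system data. In the uniform chain they are lower bounds only, and the true growth may be much faster.

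## Appendix A. The thermodynamic limit

Write $H=\sum_I\Phi_I$. Since $\Lambda_0<\infty$, we have $\sum_{I\ni x,y}\|\Phi_I\|\le C(1+|x-y|)^{-2}$. Under this condition, the finite-volume Heisenberg evolutions of a quasi-local operator converge in norm, uniformly on bounded time intervals [21].

Let $H_\theta=e^{i\theta N_x}He^{-i\theta N_x}$. The difference $H_\theta-H$ and the current $i[H,N_x]$ are norm-convergent sums of terms crossing the cut. By the Dyson series and by integrating the current, respectively, the operators

$$
C_\theta(t)=e^{i\theta N_x(t)}e^{-i\theta N_x}=e^{iHt}e^{-iH_\theta t}
\qquad\text{and}\qquad N_x(t)-N_x
$$

converge in norm to translation-covariant quasi-local operators. The second has norm at most $Ct$.

For an initial state with sharp $N_x$, the expectation of $C_\theta(t)$ is the characteristic function of the transferred charge. The distributions and variances therefore converge. The entropies converge as well, because the second moments are bounded uniformly in $L$. The same bound allows the limit to be exchanged with all averages.

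The half-filled Fock ensemble converges locally to the uniform one, so it gives the same limits. For random halves, the expectation of $C_\theta(t)$ has variance at most $1/d_A+1/d_B$, where $d_A$ and $d_B$ are the sector dimensions. This is the usual typicality estimate [22], applied to each factor. Its mean tends to $\mathrm{tr}\,C_\theta(t)$, because the half-filled mixtures converge locally to the normalized trace. The distribution of the transferred charge thus tends to that of $Q_x$, and $S_N\to S_Q$.
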